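# The representation type of higher preprojective algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weng determined the representation type of the higher preprojective algebras of type $A$. We prove a finite–tame–wild trichotomy for the $(n+1)$-preprojective algebra of every $n$-representation-finite algebra. It is representation-finite, respectively tame, exactly when the stable $n$-Auslander algebra is of Dynkin, respectively tubular, derived type. Tame examples exist if and only if $3$ or $4$ divides $n+2$. For $n=2$, the representation type is decided by comparing two integers.

## 1. Introduction

The field $k$ is algebraically closed, and algebras are basic and finite dimensional. *Tame* means tame and representation-infinite. An algebra is *of Dynkin type* if it is derived equivalent to an ADE quiver. It is *of tubular type* if it is derived equivalent to a weighted projective line with weights $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. It then has $6$, $8$, $9$ or $10$ simple modules, respectively.

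Let $\Lambda\neq k$ be a connected $n$-representation-finite algebra. Thus $\operatorname{gl.dim}\Lambda\le n$, and $\Lambda$ has a basic $n$-cluster tilting module $M$. Put
$$\Pi=T_\Lambda\operatorname{Ext}^n_\Lambda(D\Lambda,\Lambda),\qquad \Gamma=\underline{\operatorname{End}}_\Lambda(M).$$
Let $s$ and $g$ be the numbers of projective and nonprojective indecomposable summands of $M$.

### Known results

- For $n=1$, $\Pi$ is representation-finite in types $A_m$ with $m\le4$, tame in types $A_5$ and $D_4$, and wild otherwise; see [GLS, Proposition 3.3].
- Weng [We] settled the higher Auslander algebras $\Lambda=A^n_m$. Here $\Pi$ is representation-finite, tame or wild according as $n(m-3)$ is less than, equal to or greater than $2$. The indecomposables in the finite cases are also counted in [We].
- For $n=2$, the algebras $\Lambda$ which are iterated tilted are classified in [IO], and those which are derived canonical in [Ja]. The tubular ones have tame $\Pi$ by [GG].
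- Chan, Iyama and Marczinzik [CIM] showed that the algebras $\Gamma$ which occur are exactly the twisted fractionally Calabi–Yau algebras of finite global dimension.
- Assem and Skowroński [AS] classified tame repetitive algebras under the additional hypothesis of local support-finiteness.

I know of no earlier characterization of tameness for arbitrary $\Lambda$, even for $n=2$.

### New results

**Theorem A.**

1. $\Pi$ is representation-finite if and only if $\Gamma$ is of Dynkin type. In that case $ng<2s$, and the number of indecomposable $\Pi$-modules is
$$\frac{2s(s+g)}{2s-ng}.$$
2. $\Pi$ is tame if and only if $\Gamma$ is of tubular type. In that case $ng=2s$ and $g\in\{6,8,9,10\}$.
3. In all other cases $\Pi$ is wild. In particular, it is wild whenever $ng>2s$.

**Theorem B.** If $n=2$, then $\Pi$ is representation-finite, tame or wild according as $g<s$, $g=s$ or $g>s$.

**Theorem C.** For given $n$, a tubular type occurs in Theorem A if and only if the condition in the following table holds.

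| Type of $\Gamma$ | Condition on $n$ | Number of simple $\Pi$-modules |
|---|---|---|
| $(2,2,2,2)$ | $4$ divides $n+2$ | $3n$ |
| $(3,3,3)$ | $3$ divides $n+2$ | $4n$ |
| $(2,4,4)$ | $4$ divides $n+2$ | $9n/2$ |
| $(2,3,6)$ | $3$ or $4$ divides $n+2$ | $5n$ |

For $\Lambda=A^n_m$ one has $s=\binom{m+n-1}{n}$ and $g=s(m-1)/(n+1)$, so $ng-2s$ has the sign of $n(m-3)-2$. For $m=2,3$ the algebra $\Gamma$ is of type $A_1,A_{n+2}$. Hence Theorems A and B contain Weng's trichotomy for $n\ge2$ and the counting formulas. Theorem C shows that the absence of tame cases for $n\geq3$ in that family does not persist in general.

The main difficulty is the "only if" part of Theorem A(2). It follows from a theorem on derived categories.

Let $\Gamma$ be any connected algebra of finite global dimension. Put $\mathcal D=D^b(\operatorname{mod}\Gamma)$, with Auslander–Reiten translation $\tau$. An object $X$ is *invariant* if $\tau X\cong X$. A class of objects is *bounded* if their cohomologies lie in a fixed finite range of degrees and have bounded total dimension. Consider two conditions.

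- **(G)** Some object $G$ generating $\mathcal D$ as a thick subcategory satisfies $\tau^NG\cong G[c]$, with $N>0$ and $c\in\mathbb Z$.
- **(H)** Each bounded class contains only finitely many non-invariant indecomposables, up to isomorphism.

**Theorem D.** If (G) and (H) hold, then $\Gamma$ is of Dynkin or tubular type.

I do not decide whether the numerical condition $ng\le2s$ alone excludes wildness when $n\ge3$.

## 2. Quoted results and notation

**(Q1)** (Drozd, Crawley-Boevey; see [CB].) An algebra $A$ is wild if there is a functor $\operatorname{mod}k\langle x,y\rangle\to\operatorname{mod}A$ which preserves indecomposability and non-isomorphy, and is given by a bimodule free of finite rank over $k\langle x,y\rangle$. Otherwise $A$ is representation-finite or tame, and in each dimension all but finitely many indecomposables satisfy $\tau X\cong X$.

**(Q2)** An algebra with finitely many modules in each dimension is representation-finite [Ba, Bo]. Let $A$ be representation-finite, with primitive idempotents $e_i$. Then $e_iAe_i\cong k[t]/(t^a)$ for some $a$, and $e_iAe_j$ is cyclic over $e_iAe_i$ or over $e_jAe_j$ (Jans, Kupisch; see [BGRS]).

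**(Q3)** [Ha, HR] A connected algebra derived equivalent to a hereditary abelian category is derived equivalent to a hereditary algebra or to a weighted projective line.

**(Q4)** [vR, §4] Let $\mathcal B$ be an Ext-finite hereditary category with Serre duality. Every $\tau$-periodic indecomposable of $D^b(\mathcal B)$ lies in a tube. The additive closure of a tube is an exact abelian, extension-closed subcategory of a shift of $\mathcal B$, equivalent to the nilpotent representations of an oriented cycle. A path of nonzero maps between indecomposables which starts and ends in a tube stays in that tube.

**(Q5)** [Vo; BGS, Theorems A and B] Suppose that every bounded class in $\mathcal D$ is finite up to isomorphism, and that $\Gamma$ is not of Dynkin type. Then there are nonzero $X,Y$ and positive integers $a,b,r$ with $\tau^aX\cong X[-r]$ and $\tau^bY\cong Y[r]$.

Write $\operatorname{Hom}^j(X,Y)=\operatorname{Hom}(X,Y[j])$. The symbols $\hom$ and $\operatorname{ext}$ denote the dimensions of $\operatorname{Hom}^0$ and $\operatorname{Hom}^1$. A *brick* is an object with endomorphism ring $k$, and $X$ is *rigid* if $\operatorname{ext}(X,X)=0$. A subcategory $\mathcal C$ is *stable* if $\tau\mathcal C=\mathcal C$. All t-structures are bounded, and the *aisle* of a t-structure is its nonpositive part. Serre duality reads
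$$\operatorname{Hom}^j(X,Y)\cong D\operatorname{Hom}^{1-j}(Y,\tau X).$$

Boundedness of a class can be tested on the graded spaces $\operatorname{Hom}^*(X,G)$, for any generator $G$. These spaces are finite dimensional, and nonzero for $X\ne0$. So under (G),
$$X\neq0,\quad a>0,\quad \tau^aX\cong X[b]\quad\Longrightarrow\quad b/a=c/N.\tag{1}$$

**Lemma 1.** If (G) holds and $\mathcal D$ has an aisle $\mathcal N$ with $\tau^{-1}\mathcal N\subseteq\mathcal N$, then $\Gamma$ is of Dynkin or tubular type.

*Proof.* For $X,Y$ in the heart $\mathcal B$ and $j\ge2$, we have $\operatorname{Hom}^j(X,Y)\cong D\operatorname{Hom}^{1-j}(\tau^{-1}Y,X)=0$. Hence $\mathcal B$ is hereditary and $D^b(\mathcal B)\simeq\mathcal D$ by [BBD, §3.1]. So (Q3) applies.

By (G), $\dim\operatorname{Hom}^*(\tau^{Ni}X,Y)$ is bounded in $i\in\mathbb Z$, for all $X,Y$. This fails when $X=Y$ is the regular module over a representation-infinite hereditary algebra. By Riemann–Roch, it also fails for $X=Y=\mathcal O$ on a non-tubular weighted projective line. ∎

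## 3. Proof of Theorem D

Until the end of Proposition 10, we assume (H) and

- **(P)** every object of $\mathcal D$ is $\tau$-periodic.

We shall construct a t-structure with stable heart. The natural idea is to average a t-structure over the powers of $\tau$, as in [BPP]. Such averages need not exist, so we proceed by induction through certain subcategories.

### 3.1. Hearts and tilts

Let $\mathcal S$ be a possibly infinite set of objects with $\operatorname{Hom}^{<0}(S,L)=0$ and $\hom(S,L)=\delta_{S,L}$ for $S,L\in\mathcal S$. Its extension closure $\mathcal W=\langle\mathcal S\rangle$ is the heart of a t-structure on the thick subcategory $\mathcal T$ that it generates. It is a length category with simple objects $\mathcal S$. For finite sets see [KY]; the general case follows by taking unions. We call $\mathcal W$ a *length heart* of $\mathcal T$. Cohomology $H^j$ now refers to this t-structure.

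For a torsion pair $(\mathcal P,\mathcal F)$ in any heart, the *tilt at $\mathcal P$* [HRS] is the t-structure with aisle and coaisle
$$\{Y\in\mathcal T^{\le1}:H^1Y\in\mathcal P\},\qquad \{Y\in\mathcal T^{\ge0}:H^0Y\in\mathcal F\}.$$
Its heart is $\langle\mathcal F,\mathcal P[-1]\rangle$. In a length heart, every class closed under quotients and extensions is a torsion class. This gives the following fact.

> **(∗)** Suppose that the heart has finite length and $\mathcal C\subseteq\mathcal T^{\le1}$. Then there is a smallest aisle containing $\mathcal T^{\le0}\cup\mathcal C$. It is the tilt at the torsion class generated by $H^1(\mathcal C)$.

If $\mathcal T$ is stable, the *amplitude* of a heart $\mathcal W$ is the least $\ell\geq 0$ such that $\tau^i\mathcal W\subseteq\mathcal T^{[-\ell,\ell]}$ for all $i\in\mathbb Z$. By taking orthogonals, this inclusion is equivalent to $\tau^i\mathcal T^{\le0}\subseteq\mathcal T^{\le\ell}$ for all $i$. Amplitude zero means that the heart is stable.

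A length heart is *controlled* if $\mathcal T$ is stable and all but finitely many simples $S$ satisfy $\tau^iS\in\mathcal T^{[-1,1]}$ for all $i$. By (P), a controlled heart has finite amplitude. The heart $\operatorname{mod}\Gamma$ is controlled.

### 3.2. Consequences of (H)

**Lemma 2.** Let $L$ be simple in a length heart $\mathcal W$. Let $X,Y\in\mathcal W$ satisfy $\operatorname{Hom}(L,X\oplus Y)=0$ and $\hom(X,X)=4\le\operatorname{ext}(X,L)$. Then
$$\operatorname{ext}(Y,L)\le\hom(Y,X)+\hom(X,Y).$$

*Proof.* The $8$-dimensional group $GL_2\times\operatorname{Aut}X$ acts on $\operatorname{Ext}^1(X,L^2)$, which has dimension at least $8$. A one-dimensional subgroup acts trivially, so there are infinitely many orbits.

In an extension $0\to L^2\to E\to X\to0$, the subobject $L^2$ is the sum of the images of all maps $L\to E$. Hence different orbits have non-isomorphic middle terms. For the same reason, each summand $Z$ of $E$ is an extension
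$$0\to L^b\to Z\to X'\to0$$
with $X'$ a summand of $X$.

The indecomposable summands form an infinite bounded class, and only finitely many have $b=0$. By (H), one of them is invariant with $b\ge1$. For this $Z$, Serre duality gives $\operatorname{ext}(Y,Z)=\hom(Z,Y)=\hom(X',Y)$. Now use the exact sequence
$$\operatorname{Hom}(Y,X')\to\operatorname{Ext}^1(Y,L^b)\to\operatorname{Ext}^1(Y,Z).\qquad∎$$

**Lemma 3.** Let $\mathcal W$ be a length heart of a stable $\mathcal T$, and let $Y\in\mathcal T$. All but finitely many simples $S$ satisfy $\operatorname{Hom}^*(\tau^iS,Y)=0=\operatorname{Hom}^*(Y,\tau^iS)$ for all $i$.

*Proof.* By (P), Serre duality and dévissage, it suffices to fix a simple $L$ and show that $\operatorname{Hom}^*(S,L)\ne0$ for only finitely many simples $S$.

We have $\operatorname{Hom}^j(S,L)\cong D\operatorname{Hom}^{1-j}(\tau^{-1}L,S)$, so the possible degrees $j$ lie in a finite set independent of $S$. If the claim fails, there are distinct simples $S_1,\dots,S_5\ne L$ with the same lowest nonzero degree $j\ge1$. Then $S_1,\dots,S_5,L[j-1]$ are the simples of a length heart. Lemma 2, applied to $X=S_1\oplus\dots\oplus S_4$ and $Y=S_5$, gives $\operatorname{ext}(S_5,L[j-1])=0$. This is a contradiction. ∎

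**Lemma 4.** Let $S$ be simple in a length heart $\mathcal W$, with $\operatorname{ext}(S,S)\le1$. The tilt $\mathcal W^+$ at $\langle S\rangle$ is a length heart. Its simples are $S[-1]$ and objects $L^+$, one for each simple $L\neq S$, satisfying
$$0\to L\to L^+\to E_L\to0,\qquad E_L\in\langle S\rangle,\qquad \operatorname{Hom}^{\le1}(S,L^+)=0.$$
If $\mathcal W$ is controlled, so is $\mathcal W^+$.

*Proof.* The category $\langle S\rangle$ is equivalent to the finite length modules over a quotient $O$ of $k[[t]]$. The functor $\operatorname{Ext}^1(-,L)$ is left exact on it. It is therefore of the form $\operatorname{Hom}_O(-,E_L)$, for a torsion $O$-module $E_L$ with finite-dimensional socle.

If $E_L$ had infinite length, then $O=k[[t]]$ and $\operatorname{ext}(O/t^m,L)\ge m$ for all $m$. Lemma 2 with $X=O/t^4$ and $Y=O/t^9$ would give $9\le8$. So $E_L\in\langle S\rangle$.

Let $L^+$ be the universal extension, corresponding to $\mathrm{id}_{E_L}$. Then $\operatorname{Hom}(S,L^+)=0$. Given an extension $0\to L^+\to Y\to S\to0$, we have $Y/L\in\langle S\rangle$. Universality gives a map $Y\to L^+$ which is the identity on $L$. It is the identity on $L^+$, because $\operatorname{Hom}(E_L,L^+)=0$. Thus $\operatorname{Ext}^1(S,L^+)=0$.

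It follows that
$$\operatorname{Hom}(L_1^+,L_2^+)\cong\operatorname{Hom}(L_1,L_2^+)\cong\operatorname{Hom}(L_1,L_2).$$
So $S[-1]$ and the $L^+$ are the simples of a length heart of $\mathcal T$. This heart is contained in $\mathcal W^+$, and hence equals it.

By Lemma 3, for all but finitely many $L$, every $\tau^iL$ is orthogonal to $S$ in all degrees. For such $L$ we have $L^+=L$. The new aisle contains the old one, and the new coaisle is $\{Y\in\mathcal T^{\geq0}:\operatorname{Hom}(S,Y)=0\}$. So the condition $\tau^iL\in\mathcal T^{[-1,1]}$ persists for these $L$. ∎

If $S$ is rigid, the dual construction gives a length heart $\mathcal W^-$ containing $S[1]$, with aisle $\{Y\in\mathcal T^{\le0}:\operatorname{Hom}(Y,S)=0\}$. For rigid $S$ we call $\mathcal W^\pm$ the *rigid mutations* at $S$. These are the usual mutations of simple-minded collections [KY].

**Lemma 5.** A length heart with finitely many simples and no nonzero invariant object has only finitely many bricks.

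*Proof.* By (H), the heart has finitely many objects of each length. It is the category of finite-dimensional modules over a quotient $R$ of a completed path algebra of a finite quiver by a closed ideal. By (Q2), each $R/\operatorname{rad}^mR$ is representation-finite. Passing to the limit, $R_i=e_iRe_i$ is a quotient of $k[[t]]$, and $R_{ij}=e_iRe_j$ is cyclic over $R_i$ or over $R_j$.

Suppose that $i\ne j$ and $\dim R_{ij}=\infty$. By symmetry, assume $R_{ij}=R_ix$. Then $R_i\cong k[[t]]$ and $R_{ij}$ is free over it. The rule $xb=\sigma(b)x$ defines a homomorphism $\sigma:R_j\to R_i$.

Suppose that $xR_{ji}=0$. Let $V$ be a finite length $R_i$-module and $U$ a submodule. Then $V\oplus U$ is a left module over $(e_i+e_j)R(e_i+e_j)$: the element $x$ acts by the inclusion, $R_j$ acts on $U$ through $\sigma$, and $R_{ji}$ acts by zero. Non-isomorphic pairs $(V,U)$ give non-isomorphic modules. There are infinitely many such pairs of one fixed dimension (Birkhoff; see [RS]). This contradicts representation-finiteness.

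So $u=xy\ne0$ for some $y\in R_{ji}$. For $a\in R_i$ we have $\sigma(yax)=ua$, so $uR_i\subseteq\sigma(R_j)$. Hence $R_j$ is a discrete valuation ring and $\sigma$ is injective. Also, $R_i$ is a finite extension of $\sigma(R_j)$ with the same fraction field. Thus $\sigma_{ij}:=\sigma$ is an isomorphism. The bimodule $R_{ij}$ is free of rank one on both sides, with $wb=\sigma_{ij}(b)w$ for all $w\in R_{ij}$ and $b\in R_j$.

The space $R_{ji}\supseteq yR_i$ is infinite dimensional. If $R_{jl}$ is infinite dimensional, then so is $R_{il}\supseteq xR_{jl}$, since $yx$ acts injectively on $R_{jl}$. In that case $\sigma_{il}=\sigma_{ij}\sigma_{jl}$ by torsion-freeness, where $\sigma_{ii}=\mathrm{id}$.

We can therefore choose uniformizers $t_i$ of the infinite-dimensional $R_i$ which are compatible with all the $\sigma_{ij}$. For large $m$, the element $z=\sum t_i^m$ annihilates every finite-dimensional $R_{ij}$ on both sides. So $z$ is central. It acts nilpotently on each object, hence as zero on each brick. Finally, $R/zR$ is finite dimensional, and therefore representation-finite. ∎

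### 3.3. Lowering the amplitude

**Lemma 6.** Let $\mathcal W$ be a controlled heart of $\mathcal T$, of amplitude $\ell\ge1$. Then $\mathcal T$ has a heart of amplitude at most $\ell-1$. If $\ell\ge2$ and $\mathcal W$ has no nonzero invariant object, this heart can be chosen to be a controlled length heart.

*Proof.* Put $\mathcal C=\bigcup_i\tau^i\mathcal T^{\le1-\ell}\subseteq\mathcal T^{\le1}$. Let $\mathcal N$ be the smallest aisle containing $\mathcal T^{\le0}\cup\mathcal C$, given by (∗). Each aisle $\tau^{-i}\mathcal N[1-\ell]$ contains $\mathcal T^{\le0}\cup\mathcal C$, and hence contains $\mathcal N$. This proves the first assertion.

The aisle $\mathcal N$ is the tilt at the torsion class $\mathcal P$ generated by the objects $H^\ell(\tau^iX)$, for $X\in\mathcal W$ and $i\in\mathbb Z$. Assume the additional hypotheses. Since $\mathcal W$ is controlled and (P) holds, only finitely many simples occur as composition factors in $\mathcal P$. By Lemma 5, $\mathcal P$ has finitely many bricks. Each such brick $B$ has $\operatorname{ext}(B,B)\le1$. Otherwise its self-extensions would form an infinite bounded class of indecomposables in $\mathcal W$, contrary to (H).

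We show that tilting a controlled heart at a torsion class with these two properties gives a controlled heart. We use induction on the number of bricks. If $\mathcal P\ne0$, it contains a simple $S$. By Lemma 4, $\mathcal W^+$ is controlled. The aisle $\mathcal N$ is the tilt of $\mathcal W^+$ at
$$\mathcal W^+\cap\mathcal N[1]=\{X\in\mathcal P:\operatorname{Hom}(S,X)=0\}.$$
The bricks of this torsion class form a proper subset of those of $\mathcal P$. ∎

### 3.4. Proper subcategories

**Lemma 7.** Let $\mathcal W$ be a length heart of a stable subcategory $\mathcal T\ne\mathcal D$. Suppose that $\mathcal T$ has some stable heart $\mathcal B$. Then finitely many rigid mutations transform $\mathcal W$ into a stable length heart.

*Proof.* As in Lemma 1, $\mathcal B$ is hereditary and $\mathcal T\simeq D^b(\mathcal B)$. By (P) and (Q4), all Auslander–Reiten components of $\mathcal T$ are tubes.

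*Step 1: cycles of simples determine direct factors.* Draw an arrow $S\to L$ between simples of $\mathcal W$ if $\operatorname{Hom}^j(S,L)\ne0$ for some $j\ge1$. If $S\in\mathcal B[a]$ and $L\in\mathcal B[b]$, such an arrow forces $b\le a+1-j$. So in an oriented cycle $S_1\to\dots\to S_r\to S_1$, all terms lie in one shift of $\mathcal B$, and all degrees are $1$. Loops are allowed here.

Serre duality gives nonzero maps $S_{i+1}\to\tau S_i$, and there is a path from $\tau S_i$ to $S_i$. By (Q4), all the $S_i$ lie in one tube $\mathcal X$. Every quasi-simple of $\mathcal X$ is a composition factor, in $\mathcal X$, of some $S_i$. Otherwise we would have a cycle of nonsplit extensions between indecomposable representations of a linear type $A$ quiver.

Let $L$ be a simple of $\mathcal W$ outside the shifts of $\mathcal X$. The functions $\dim\operatorname{Hom}^j(L,-)$ and $\dim\operatorname{Hom}^j(-,L)$ are additive on the almost split sequences of $\mathcal X$. They are therefore additive over composition factors in $\mathcal X$. For $j\le0$ they vanish on all the $S_i$, so they vanish on $\mathcal X$. By Serre duality, they vanish on $\mathcal X$ for all $j$.

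Thus the shifts of $\mathcal X$ form a direct factor $\mathcal T_{\mathcal X}$ of $\mathcal T$, generated by the simples that it contains.

*Step 2: these factors exhaust $\mathcal T$.* The remaining simples generate a direct factor $\mathcal T_0$ of $\mathcal T$. It is stable, since $\operatorname{Hom}^1(X,\tau X)\ne0$ for $X\ne0$. These simples lie on no oriented cycle, so any finite set of them can be ordered into an exceptional sequence. Their number is therefore at most the rank of $K_0(\mathcal D)$, and $\mathcal T_0$ is admissible in $\mathcal D$.

By stability, the left and right orthogonals of $\mathcal T_0$ coincide. So $\mathcal T_0$ is a direct factor of $\mathcal D$. As $\Gamma$ is connected and $\mathcal T\ne\mathcal D$, we get $\mathcal T_0=0$.

*Step 3: mutation within a factor.* If $\mathcal X$ has rank one, its only brick is invariant, so $\mathcal W\cap\mathcal T_{\mathcal X}$ is stable. Factors of rank at least two contain exceptional objects and are mutually orthogonal, so there are finitely many. It suffices to treat one such factor, of rank $p$, with $S_1,\dots,S_r\in\mathcal X$ as in Step 1.

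The bricks of $\mathcal X$ have quasi-length at most $p$, and those of smaller quasi-length are rigid. A brick $X$ of quasi-length $p$ maps nontrivially to some $S_i$ and receives a nonzero map from some $S_i$, because the $S_i$ involve all quasi-simples. Consequently, in any length heart containing all the $S_i$, every simple in $\mathcal X[a]$ with $a\ne0$ is rigid.

As long as there is a simple $S\in\mathcal X[a]$ with $a>0$, mutate it to $S[-1]$. The $S_i$ stay in the heart, since $\operatorname{Hom}(S,S_i)=0$. The simples stay in a fixed finite range of shifts of $\mathcal X$, which contains finitely many bricks. The aisle strictly increases at each step, so the process stops.

Now mutate simples $S\in\mathcal X[a]$ with $a<0$ to $S[1]$. This process stops for the dual reason, and it creates no simples in positive shifts. The resulting heart of $\mathcal T_{\mathcal X}$ is contained in the heart $\operatorname{add}\mathcal X$, so it equals $\operatorname{add}\mathcal X$. ∎

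### 3.5. Removing the invariant objects

Fix a controlled heart $\mathcal W$ of $\mathcal T$. Let $\mathcal Z$ be the class of its invariant objects. Put
$$\mathcal T'=\{Y\in\mathcal T:\operatorname{Hom}^*(Y,\mathcal Z)=0\},\qquad\mathcal W'=\mathcal W\cap\mathcal T'.$$
The category $\mathcal T'$ is stable, and $\operatorname{Hom}^*(\mathcal Z,\mathcal T')=0$ by Serre duality.

**Lemma 8.** $\mathcal W'$ is a controlled heart of $\mathcal T'$ without nonzero invariant objects. Its amplitude is at most that of $\mathcal W$.

*Proof.* For $X\in\mathcal W$ and $Z\in\mathcal Z$, Serre duality gives $\operatorname{Hom}^j(X,Z)=0$ unless $j\in\{0,1\}$. So for $Y\in\mathcal T$ there are exact sequences
$$0\to\operatorname{Ext}^1(H^{j+1}Y,Z)\to\operatorname{Hom}^{-j}(Y,Z)\to\operatorname{Hom}(H^jY,Z)\to0.\tag{2}$$
Hence $Y\in\mathcal T'$ if and only if all $H^jY$ lie in $\mathcal T'$. The t-structure therefore restricts to $\mathcal T'$, with length heart $\mathcal W'$. It remains to prove that $\mathcal W'$ is controlled.

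Apply (2) to $Y=\tau^iX$ with $X\in\mathcal W$, using $\operatorname{Hom}^*(\tau^iX,Z)\cong\operatorname{Hom}^*(X,Z)$. We get
$$H^j(\tau^iX)\in\mathcal W'\qquad\text{for }|j|\ge2.$$
The functors $H^j\tau^i$ are half exact. Since $\mathcal W$ is controlled and (P) holds, the $\mathcal W'$-composition factors of all these objects lie in one finite set $\mathcal L$.

Suppose that $S$ is simple in $\mathcal W'$ and $\tau^iS\notin\mathcal T^{[-1,1]}$. The highest or lowest cohomology of $\tau^iS$ gives a nonzero map, of some degree, between $\tau^iS$ and a member of $\mathcal L$. By Lemma 3 applied to $\mathcal W'$, there are finitely many such $S$. ∎

**Lemma 9.** If finitely many rigid mutations transform $\mathcal W'$ into a stable heart of $\mathcal T'$, then $\mathcal T$ has a stable heart.

*Proof.* For a length heart $\mathcal V$ of $\mathcal T'$, put
$$\mathcal N(\mathcal V)=\{Y\in\mathcal T:\operatorname{Hom}^{<0}(Y,\mathcal Z\cup\mathcal V)=0\}.$$
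Call $\mathcal V$ *good* if $\mathcal N(\mathcal V)$ is an aisle in $\mathcal T$. Its heart then contains $\mathcal Z\cup\mathcal V$. If $\mathcal V$ is stable, so is $\mathcal N(\mathcal V)$. It therefore suffices to show that $\mathcal W'$ is good and that rigid mutations preserve goodness.

*The heart $\mathcal W'$ is good.* Let $\mathcal P=\{X\in\mathcal W:\operatorname{Hom}(X,\mathcal Z\cup\mathcal W')=0\}$. The aisle of the tilt at $\mathcal P$ is contained in $\mathcal N(\mathcal W')$.

Conversely, let $Y\in\mathcal N(\mathcal W')$. By (2), $H^jY\in\mathcal W'$ for $j\ge2$. If the highest nonzero cohomology were in degree $j\geq2$, the nonzero map $Y\to (H^jY)[-j]$ would contradict $Y\in\mathcal N(\mathcal W')$. So $Y\in\mathcal T^{\le1}$, and then $H^1Y\in\mathcal P$. Thus $\mathcal N(\mathcal W')$ is the aisle of this tilt.

*Simples remain simple.* Let $\mathcal V$ be good, let $\mathcal A$ be the heart of $\mathcal N(\mathcal V)$, and let $S$ be simple in $\mathcal V$. Take a nonzero map $K\to S$ in $\mathcal A$, and complete it to a triangle $F\to K\to S\to F[1]$.

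If $C$ is in $\mathcal Z$ or is simple in $\mathcal V$, the map $\operatorname{Hom}(S,C)\to\operatorname{Hom}(K,C)$ is injective. Hence $\operatorname{Hom}^{<0}(F,C)=0$. So $F\in\mathcal N(\mathcal V)$, and $K\to S$ is an epimorphism. Therefore $S$ is simple in $\mathcal A$.

If $S$ is also rigid, then $\operatorname{add}S$ is both a torsion class and a torsion-free class in the Hom-finite category $\mathcal A$. We obtain tilts $\mathcal A^+\ni S[-1]$ and $\mathcal A^-\ni S[1]$. They contain $\mathcal Z\cup\mathcal V^+$ and $\mathcal Z\cup\mathcal V^-$, respectively. So the aisle of $\mathcal A^\pm$ is contained in $\mathcal N(\mathcal V^\pm)$. We prove the reverse inclusions.

*The mutation $\mathcal V^-$.* Let $Y\in\mathcal N(\mathcal V^-)$. Then $\operatorname{Hom}^{\le0}(Y,S)=0$. Since $\mathcal V\subseteq\langle\mathcal V^-,S\rangle$, we get $Y\in\mathcal N(\mathcal V)$ and $\operatorname{Hom}(Y,S)=0$. So $Y$ lies in the aisle of $\mathcal A^-$.

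*The mutation $\mathcal V^+$.* Let $Y\in\mathcal N(\mathcal V^+)$, so that $\operatorname{Hom}^{\le-2}(Y,S)=0$. A basis of $\operatorname{Hom}^{-1}(Y,S)$ gives a triangle
$$Y'\to Y\to S^m[-1]\to Y'[1].$$
Since $S$ is a rigid brick, $\operatorname{Hom}^{<0}(Y',S)=0$. For $C\in\mathcal Z$, and for $C=L^+$ as in Lemma 4, we have $\operatorname{Hom}^{\le1}(S,C)=0$. Hence $\operatorname{Hom}^{<0}(Y',C)=0$.

The triangle $E_L[-1]\to L\to L^+\to E_L$ now gives $\operatorname{Hom}^{<0}(Y',L)=0$ for every simple $L\ne S$ of $\mathcal V$. So $Y'\in\mathcal N(\mathcal V)$, and $Y$ lies in the aisle of $\mathcal A^+$. ∎

### 3.6. Conclusion

**Proposition 10.** Every $\mathcal T$ with a controlled heart has a stable heart.

*Proof.* We use induction on the amplitude $\ell$ of the controlled heart $\mathcal W$. The case $\ell=0$ is trivial, and $\ell=1$ follows from Lemma 6.

Let $\ell\ge2$. By Lemmas 8 and 6, $\mathcal T'$ has a controlled heart of amplitude less than $\ell$. By induction it has a stable heart. If $\mathcal T'=\mathcal D$, then $\mathcal T=\mathcal T'$ and we are done. Otherwise, apply Lemma 7 to $\mathcal W'$, and then Lemma 9. ∎

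*Proof of Theorem D.* Suppose that $c\ne0$. By (1), there are no nonzero invariant objects. By (H), every bounded class is finite. Then (Q5) and (1) show that $\Gamma$ is of Dynkin type.

Suppose that $c=0$. For each indecomposable $X$, the graded space $\operatorname{Hom}^*(\tau^{Ni}X,G)$ is independent of $i$. So the objects $\tau^{Ni}X$ form a bounded class, and (H) implies (P). Apply Proposition 10 to $\operatorname{mod}\Gamma$, and then Lemma 1. ∎

## 4. Proof of Theorem A

We return to $\Lambda,M,\Pi,\Gamma$. Let $\nu$ be the Serre functor of $D^b(\Lambda)$, and put $\Sigma=[n]$ and $\phi=\nu^{-1}\Sigma$. We use the following results from [IO, §§2–4].

The category
$$\mathcal U=\operatorname{add}\{\phi^i\Lambda:i\in\mathbb Z\}=\operatorname{add}\{\Sigma^jM:j\in\mathbb Z\}$$
is locally bounded and self-injective, and $\nu\mathcal U=\mathcal U$. It is a Galois covering of $\Pi$ with group $\langle\phi\rangle\cong\mathbb Z$. The algebra $\Gamma$ has finite global dimension, and
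$$\mathcal D:=\underline{\operatorname{mod}}\,\mathcal U\simeq D^b(\operatorname{mod}\Gamma).$$
The functors $\nu,\Sigma,\phi$ act on $\mathcal U$-modules, and on objects of $\mathcal D$ they satisfy
$$\nu=\tau[2],\qquad\Sigma=[n+2],\qquad\phi=\tau^{-1}[n].\tag{3}$$

Let $I_j$ be the set of indecomposable summands of $\Sigma^jM$, and put $I=\bigcup_jI_j$. Nonzero maps from $I_j$ end in $I_j\cup I_{j+1}$. Modules are contravariant. The simple module $S_X$, for $X\in I$, has projective cover $P_X=\mathcal U(-,X)$ and injective hull $D\mathcal U(X,-)=P_{\nu X}$.

We also use covering theory [Ga, DS]. The push-down functor $\operatorname{mod}\mathcal U\to\operatorname{mod}\Pi$ preserves indecomposability. It identifies two indecomposables exactly when they lie in one $\phi$-orbit. It is dense if $\mathcal U$ is locally support-finite, meaning that for each $X\in I$ the supports of the indecomposables nonzero at $X$ have finite union.

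**Lemma 11.** $\Gamma$ is connected and satisfies (G), with
$$\frac cN=\frac{ng-2s}{s+g}.\tag{4}$$

*Proof.* The category $\mathcal U$ is connected, because $\Lambda$ is connected and $\operatorname{Hom}(\Lambda,\phi\Lambda)\ne0$. Its simple modules generate $\mathcal D$ and are linked by nonsplit extensions. So $\mathcal D$ is indecomposable, and $\Gamma$ is connected.

Some power $\Sigma^a$, with $a>0$, fixes each of the $s$ orbits of $\phi$ on $I$. Write $\Sigma^aX=\phi^{b(X)}X$. If $\mathcal U(X,Y)\ne0$, then $\mathcal U(X,\phi^{i(b(Y)-b(X))}Y)\ne0$ for all $i$. By local boundedness and connectedness, $b(X)=b$ is constant. It is positive, since $\phi^{-i}\Lambda$ has no cohomology in negative degrees for $i\ge0$.

Counting the orbits of $\Sigma^a=\phi^b$ on $I$ in two ways gives
$$a(s+g)=bs.\tag{5}$$
By (3), $\tau^bS_X\cong S_X[bn-a(n+2)]$ for every $X$. Since $\mathcal D$ has a generator, a finite sum of simple modules generates it. This gives (G), and (5) gives (4). ∎

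**Lemma 12.** If $\Pi$ is not wild, then $\mathcal D$ satisfies (H).

*Proof.* For finite $F\subset I$, the modules supported on $F$ are the modules over a finite-dimensional algebra $C_F$. Suppose that $C_F$ is wild, with functor $\Phi$ as in (Q1). All nonzero modules $\Phi(V)$ have the same finite support, because projective $k\langle x,y\rangle$-modules are free. So no two of them differ by a nonzero power of $\phi$. Composing $\Phi$ with the push-down then shows that $\Pi$ is wild. Hence no $C_F$ is wild.

The objects of a bounded class are iterated extensions of a bounded number of objects from a finite set, namely certain shifts of simple $\Gamma$-modules. They are therefore represented by $\mathcal U$-modules of bounded dimension, supported on one finite set $F$. Enlarge $F$ so that it supports the almost split sequences ending in their nonprojective indecomposable summands. Now (Q1) for $C_F$ gives (H). ∎

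*Proof of Theorem A.* If $\Pi$ is not wild, then $\Gamma$ is of Dynkin or tubular type by Lemmas 11 and 12 and Theorem D.

Conversely, let $\mathcal D\simeq D^b(\mathcal B)$, where $\mathcal B$ is the module category of a Dynkin quiver or the category of coherent sheaves on a tubular weighted projective line. Let $Y$ be an indecomposable nonprojective $\mathcal U$-module, lying in $\mathcal B[j]$. Each simple in its top receives a stably nonzero map from $Y$, so lies in $\mathcal B[j]\cup\mathcal B[j+1]$. Since $\Sigma=[n+2]$ and $I_0$ is finite, $Y$ is supported on a bounded number of consecutive sets $I_r$.

So $\mathcal U$ is locally support-finite. The indecomposable nonprojective $\Pi$-modules therefore correspond to the orbits of $\tau^{-1}[n]$ on the indecomposables of $\mathcal D$.

*Dynkin type.* Let $h$ be the Coxeter number. Since $\tau^h=[-2]$ on objects, (1) and (4) give $h(2s-ng)=2(s+g)$. In particular, $ng<2s$.

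A fundamental domain for $\tau^{-1}[n]$ consists of $n$ copies of the $gh/2$ indecomposables of $\mathcal B$, together with $g$ shifted projectives. Adding the $s$ projective $\Pi$-modules gives
$$\frac{ngh}{2}+g+s=hs=\frac{2s(s+g)}{2s-ng}$$
indecomposables.

*Tubular type.* There are nonzero invariant objects, so $ng=2s$ by (1) and (4). There are infinitely many orbits, so $\Pi$ is representation-infinite.

Let $Y$ be an indecomposable nonprojective $\mathcal U$-module, of quasi-length $q$ in its tube. Rank and degree are integer-valued additive functions on $\mathcal D$. They are bounded on the simple modules, because $\Sigma$ changes them only by a sign. The quasi-simples of a tube have nonzero rank–degree vectors on a common ray. Hence
$$q\le|\operatorname{rk}Y|+|\deg Y|\le C\dim Y$$
for a constant $C$. For the push-down of $Y$ we have
$$\operatorname{Ext}^1_\Pi(Y,Y)\cong\bigoplus_i\operatorname{Hom}_{\mathcal D}^{1+ni}(Y,\tau^{-i}Y).$$
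At most two terms are nonzero, and each has dimension at most $q$. So $\dim\operatorname{Ext}^1_\Pi(Y,Y)\le2C\dim Y$ for every indecomposable $\Pi$-module $Y$.

A functor $\Phi$ as in (Q1) is injective on $\operatorname{Ext}^1$, since a short exact sequence of finite-dimensional modules splits if its middle term is isomorphic to the sum of its ends. A simple $k\langle x,y\rangle$-module $V$ of dimension $d$ has $\dim\operatorname{Ext}^1(V,V)=d^2+1$, whereas $\dim\Phi(V)$ is linear in $d$. So $\Pi$ is not wild, and is therefore tame.

These three implications prove the theorem. ∎

## 5. Proof of Theorem B

Let $n=2$ and $g\le s$. By Theorem A, it suffices to show that $\Gamma$ is of Dynkin or tubular type.

Put $\rho=\phi^2\Sigma^{-1}$. By (3), $\rho$ acts on the objects of $\mathcal D$ as $\tau^{-2}$. With $a,b$ as in (5), we have $\rho^b=\Sigma^{2a-b}$ on $I$, and $2a-b\ge0$. Hence the set
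$$K=\bigcup_{j=0}^{b-1}\rho^jI_{\ge0}$$
satisfies $\rho K\subseteq K$. It is closed under successors in $\mathcal U$, and $I_{\ge0}\subseteq K\subseteq I_{\ge-r}$ for some $r$.

Let $\mathcal V$ and $\mathcal V'$ be the images in $\mathcal D$ of the modules supported on $K$ and on $I\setminus K$. The first class of modules is closed under injective hulls, and the second under projective covers. Thus
$$\mathcal V[1]\subseteq\mathcal V,\qquad\mathcal V'[-1]\subseteq\mathcal V',\qquad\operatorname{Hom}(\mathcal V',\mathcal V)=0.$$
Every module has a submodule supported on $I\setminus K$ with quotient supported on $K$. So $(\mathcal V',\mathcal V)$ is a co-t-structure. It is bounded, because $\Sigma=[4]$.

Since $\Gamma$ has finite global dimension, the Koenig–Yang correspondence [KY] shows that $\mathcal V$ is also the aisle of a t-structure with length heart.

We have $\tau^{-2}\mathcal V\subseteq\mathcal V$ by the choice of $K$. For $X\in K$, the object $\tau S_X[1]=\Omega S_{\nu X}$ is a submodule of $D\mathcal U(X,-)$, so it lies in $\mathcal V$. Thus $\tau\mathcal V\subseteq\mathcal V[-1]$.

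The fact (∗) does not use (H) or (P). It gives a smallest aisle $\mathcal N$ containing $\mathcal V\cup\tau\mathcal V$. The aisle $\tau\mathcal N$ contains $\tau\mathcal V$ and $\tau^2\mathcal V\supseteq\mathcal V$. Hence $\mathcal N\subseteq\tau\mathcal N$, and Lemmas 1 and 11 finish the proof. ∎

## 6. Proof of Theorem C

The last column of the table follows from $2s=ng$.

### Necessity

Let $p\in\{2,3,4,6\}$ be the least common multiple of the weights, so that $\tau^p$ fixes all objects of $\mathcal D$. By (3), both $[2p]=\nu^p$ and $[n+2]=\Sigma$ permute the simple $\mathcal U$-modules.

Suppose that $\gcd(2p,n+2)\le2$. Then $[2]$ permutes the simples, and so does $\tau=\nu[-2]$. Since $\operatorname{ext}(S,L)=\hom(L,\tau S)$, exactly one arrow starts and exactly one ends at each vertex of the quiver of $\mathcal U$. So $\Pi$ is a Nakayama algebra, and is not tame.

Hence $\gcd(2p,n+2)\ge3$. This is the condition in the table.

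### Existence for $n=1,2$

For $n=1$, the preprojective algebras of $D_4$ and $A_5$ are tame, with $g=8$ and $g=10$. By Theorem A, they give the types $(3,3,3)$ and $(2,3,6)$.

For $n=2$, take the following $2$-representation-finite algebras:

- a canonical algebra of type $(2,2,2,2)$ [IO];
- $kQ\otimes kQ$, where $Q=(\bullet\to\bullet\leftarrow\bullet)$ [HI];
- the algebra $A_4^2$.

The first two satisfy $\nu^2\Lambda\cong\Lambda[2]$, so $M=\Lambda\oplus D\Lambda$. The three algebras have $g=s=6,9,10$, respectively. By Theorems A and B, they give the types $(2,2,2,2)$, $(2,4,4)$ and $(2,3,6)$.

### Existence in general

It remains to prove the next lemma. It is a variant of the replicated algebra construction of [CIM].

**Lemma 13.** Let $r\ge1$ and $n'=r(n+2)-2$. There is a connected $n'$-representation-finite algebra whose stable $n'$-Auslander algebra is $\Gamma$.

*Proof.* Put
$$J=I_0\cup\dots\cup I_{r-1},\qquad J'=I_{\ge0}\cap\nu^{-1}I_{<r}.$$
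For $X\in I_0$, the object $\nu X$ lies in $I_0$ if $X$ is projective, and in $I_1$ otherwise. So $J'\subseteq J$, and $J\setminus J'$ consists of the objects $\Sigma^{r-1}X$ with $X\in I_0$ nonprojective. Let $E$ and $\Lambda'$ be the endomorphism algebras of the sums of the objects in $J$ and $J'$. Both sets are convex and connected.

*Global dimensions.* For $X\in J$, the minimal projective resolution of $S_X$ over $\mathcal U$ restricts to a projective resolution over $E$. The syzygy $\Omega^{n'+2}S_X=S_{\Sigma^{-r}X}$ restricts to zero. So $\operatorname{gl.dim}E\le n'+1$.

For $X\in J'$, the same resolution restricts to a projective resolution over $\Lambda'$. Its term of degree $n'+1$ is the injective hull $P_{\nu\Sigma^{-r}X}$ of that syzygy. This term restricts to zero, because $\nu\Sigma^{-r}X\in I_{<0}$. So $\operatorname{gl.dim}\Lambda'\le n'$.

*Dominant dimension.* Consider the injective $E$-module $Y=D\mathcal U(X,-)|_J$, for $X\in J$. If $X\in J'$, it equals $P_{\nu X}$ and is projective. Otherwise $Y=\Omega Y'$ for a $\mathcal U$-module $Y'$ supported on $I_r$. Then $\Omega^{n'+1}Y=\Sigma^{-r}Y'$ is supported on $I_0$.

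The first $n'+1$ terms of the minimal projective resolution of $Y$ are supported on $I_{<r}$. In reverse order they begin the minimal injective resolution of $\Sigma^{-r}Y'$, so they are also supported on $I_{\ge0}$. They are therefore projective-injective $E$-modules. Thus $\operatorname{dom.dim}E\ge n'+1$, and $J'$ indexes exactly the socles of the indecomposable projective-injective $E$-modules.

We have shown that $\operatorname{gl.dim}E\le n'+1\le\operatorname{dom.dim}E$. By the higher Auslander correspondence [Iy], $E$ is the endomorphism algebra of an $n'$-cluster tilting $\Lambda'$-module, whose projective summands correspond to $J'$. Hence $\Lambda'$ is $n'$-representation-finite.

Its stable $n'$-Auslander algebra is $E$ modulo the maps factoring through $\operatorname{add}J'$. No nonzero map between objects of $I_{r-1}$ factors through $I_{<r-1}$. So this quotient is $\underline{\operatorname{End}}_\Lambda(M)=\Gamma$. ∎

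Applying Lemma 13 and Theorem A to the five examples above proves Theorem C. ∎
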